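\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\capa}{Cap}

\title{Nonuniqueness of first eigenfunctions for double phase\\ and Orlicz Rayleigh quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quotient $\|\nabla u\|_\Phi/\|u\|_\Phi$ of Luxemburg norms under the zero Dirichlet condition in a bounded domain $\Omega\subset\R^N$.
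For $\Phi=t^q+a(x)t^p$ with $1<q<p$, Colasuonno and Squassina asked whether the first eigenvalue is simple, and whether an eigenfunction of fixed sign must be a first eigenfunction.
We show that both answers are negative in every domain.
A constant weight $a$ suffices if $p$ is large. For arbitrary $q<p$ and $N\ge2$, a smooth positive weight produces any prescribed number of linearly independent positive first eigenfunctions.
We also settle the autonomous problem: under the usual growth bounds, either property holds in all domains of all dimensions if and only if $\Phi$ is a power.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain, with no assumption on its boundary.
This article deals with the minimization problem
\begin{equation}\label{eq:P}\tag{$P_\Phi$}
\lambda_1=\inf\left\{R(u):~u\in W_0^{1,\Phi}(\Omega)\setminus\{0\}\right\},
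\qquad
R(u)=\frac{\|\nabla u\|_\Phi}{\|u\|_\Phi},
\end{equation}
where
$$
\|f\|_\Phi=\inf\left\{\ell>0:~\intO\Phi\left(x,\frac{|f|}{\ell}\right)dx\le1\right\}
$$
is the Luxemburg norm.
Our main example is the double phase integrand $\Phi(x,t)=t^q+a(x)t^p$, and we always order the exponents as $1<q<p$.

For $\Phi=t^p$, this is the eigenvalue problem for the $p$-Laplacian, whose first eigenfunction is unique up to a factor.
The quotient $R$ is $0$-homogeneous for every $\Phi$, so one may hope that this uniqueness is a general fact.
We show that it fails even for a constant weight $a$ in a ball or an interval, and that among integrands independent of $x$ it characterizes the powers.

Double phase integrands were introduced by Zhikov \cite{Zh} as models of composites of two materials with different hardening exponents, and they are basic examples in the theory of nonstandard growth initiated by Marcellini \cite{Ma}.
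A constant weight leads to the $(p,q)$-Laplacian $\Delta_p+\Delta_q$. We refer to \cite{BT} for its physical origins and to \cite{HH} for the underlying function spaces.

\subsection{Some notation}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $B(x,r)$ for an open ball, $B_r=B(0,r)$, $B=B_1$, and $\phi=\partial_t\Phi$.
The space $W_0^{1,\Phi}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ with respect to $\|\nabla u\|_\Phi$, and its elements are extended by zero outside $\Omega$.
Two classes of integrands will be used.
\begin{itemize}
\item \emph{Double phase integrands} $\Phi=t^q+a(x)t^p$, where $a$ is smooth and positive on $\overline\Omega$. In this case $W_0^{1,\Phi}(\Omega)=W_0^{1,p}(\Omega)$.
\item \emph{The class $\Y$.} For fixed $1<p_-\le p_+<+\infty$, it consists of the functions $\Phi(t)=\int_0^t\phi(s)\,ds$ with $\phi>0$ on $(0,+\infty)$ such that $t^{1-p_-}\phi(t)$ is nondecreasing and $t^{1-p_+}\phi(t)$ is nonincreasing. For $\phi\in C^1$, this is the condition $p_--1\le t\phi'(t)/\phi(t)\le p_+-1$ of \cite{Li}.
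\end{itemize}
In both cases $W_0^{1,\Phi}(\Omega)$ is reflexive and compactly embedded in $L^\Phi(\Omega)$, and so $\lambda_1$ is positive and attained.
By the implicit function theorem, the Luxemburg norm is of class $C^1$ away from zero.

A critical point $u$ of $R$ is called an \emph{eigenfunction}, and $\lambda=R(u)$ is its \emph{eigenvalue}.
If $\|u\|_\Phi=1$, this means that
\begin{equation}\label{eq:EL}
-\operatorname{div}\left(\phi\Big(x,\frac{|\nabla u|}{\lambda}\Big)\frac{\nabla u}{|\nabla u|}\right)
=\lambda S(u)\,\phi(x,|u|)\frac{u}{|u|},
\qquad
S(u)=\frac{\intO\phi\big(x,\frac{|\nabla u|}{\lambda}\big)\frac{|\nabla u|}{\lambda}\,dx}{\intO\phi(x,|u|)|u|\,dx},
\end{equation}
in the weak sense. Minimizers of \eqref{eq:P} are the \emph{first eigenfunctions}.

\begin{remark}\label{rem:pos}
A nonnegative eigenfunction is a nonzero supersolution of the operator in \eqref{eq:EL}. Hence it is positive in $\Omega$, by the weak Harnack inequality of \cite{Li}.
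Since $R(|u|)=R(u)$, a positive first eigenfunction always exists.
\end{remark}

\subsection{Overview of earlier results}

We are interested in the following two properties.
\begin{enumerate}[label={(\Alph*)}]
\item\label{A} $\lambda_1$ is simple, that is, any two first eigenfunctions are proportional.
\item\label{B} Every eigenfunction of fixed sign is a first eigenfunction.
\end{enumerate}

\begin{theorem}[\cite{An,Lq,KL}]\label{thm:power}
Let $\Phi=ct^p$ with $c>0$ and $p>1$. Then \ref{A} and \ref{B} hold in every bounded domain.
\end{theorem}

The quotient of Luxemburg norms was proposed by Franzina and Lindqvist \cite{FL} for variable exponents. They raised the question \ref{A} in that setting, where symmetry breaking was then observed numerically in \cite{BCS}. We do not consider variable exponents here.

The double phase problem was introduced by Colasuonno and Squassina \cite{CS}.
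They work with a Lipschitz domain, a Lipschitz weight $a\ge0$, and, in our notation, with
\begin{equation}\label{eq:CS}
1<q<p<N,\qquad \frac pq<1+\frac1N.
\end{equation}
They obtain a positive bounded first eigenfunction and an unbounded sequence of eigenvalues, and after \cite[Theorem 1.1]{CS} they ask whether \ref{A} and \ref{B} hold.
For integrands independent of $x$, the problem \eqref{eq:P} was studied by Fern\'andez Bonder, Salort, and Vivas \cite{FSV}, and the related minimization under a modular constraint goes back to \cite{GLMS,MT}.
As far as we know, the two questions of \cite{CS} have remained open, for variable and for constant weights alike.

The closest result is due to Bobkov and Tanaka.

\begin{theorem}[\cite{BT}]\label{thm:BT}
Let $p>2q$, and let $\partial\Omega$ be connected and of class $C^2$ if $N\ge2$.
Then there exist $\alpha,\beta>0$ such that the zero Dirichlet problem for
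\begin{equation}\label{eq:BT}
-\Delta_pu-\Delta_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u
\end{equation}
has at least three positive solutions.
\end{theorem}

An abstract version, which also applies to double phase energies, was recently given in \cite{Bo}.
If $a$ is constant, then a suitable multiple of a solution of \eqref{eq:EL} solves \eqref{eq:BT} with $\alpha=S(u)\lambda^p$ and $\beta=S(u)\lambda^q$.
Nevertheless, Theorem \ref{thm:BT} decides neither \ref{A} nor \ref{B}.
The solutions of \eqref{eq:BT} need not satisfy the normalizations $\|u\|_\Phi=1$ and $\|\nabla u\|_\Phi=\lambda$, and \ref{A} concerns global minimizers of $R$.

\subsection{Statements of the main results}

The first result concerns constant weights. It applies, in particular, to intervals and balls.

\begin{theorem}\label{thm:1}
Let $N\ge1$, let $\Omega\subset\R^N$ be a bounded domain, and let $q>1$.
For every sufficiently large $p$ there exists a constant $a_*>0$ such that the following assertions hold for $\Phi=t^q+at^p$.
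\begin{enumerate}[label={\rm(\roman*)}]
\item If $a=a_*$, then there are two linearly independent positive first eigenfunctions.
\item For every $a$ in a neighbourhood of $a_*$, there are three pairwise nonproportional positive eigenfunctions, and at least one of them has an eigenvalue larger than $\lambda_1$.
\end{enumerate}
\end{theorem}

If the weight may vary, no restriction on the exponents is needed.

\begin{theorem}\label{thm:2}
Let $N\ge2$, let $\Omega\subset\R^N$ be a bounded domain, let $1<q<p$, and let $k\ge2$.
Then there exists $a\in C^\infty(\R^N)$, $a\ge1$, such that the problem \eqref{eq:P} with $\Phi=t^q+a(x)t^p$ has $k$ linearly independent positive first eigenfunctions, as well as a positive eigenfunction whose eigenvalue is larger than $\lambda_1$.
\end{theorem}

Theorem \ref{thm:2} covers every domain and every pair of exponents \eqref{eq:CS}, and thus answers both questions of \cite{CS} in the negative.
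The last result is a converse to Theorem \ref{thm:power}.

\begin{theorem}\label{thm:3}
Let $\Phi\in\Y$ be not of the form $ct^r$.
Then for every sufficiently large $N$ there exists a smooth bounded domain in $\R^N$ in which both \ref{A} and \ref{B} fail.
Consequently, for $\Phi\in\Y$, each of the properties \ref{A} and \ref{B} holds in all bounded domains of all dimensions if and only if $\Phi$ is a power.
\end{theorem}

For example, Theorem \ref{thm:3} applies to $t^q+t^p$ for all $1<q<p$, and to $t^p\log(e+t)$.

The proofs of Theorems \ref{thm:1} and \ref{thm:2} build on the key idea of \cite{BT}, which is credited there to Il'yasov and Silva \cite{IS}.
A $0$-homogeneous functional is minimized under an auxiliary strict inequality, and this constraint is shown to stay inactive.
In this way a global minimizer survives as a local one beyond a threshold, and a mountain pass argument gives a further solution.
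We apply this scheme to $R$ in several disjoint cones at once, and we tune the weight until all the constrained minima coincide.
(For a different way of producing two global minimizers by varying a parameter, see \cite{Ri}.)
The main task is to find cones whose boundaries contain no minimizer.
For constant weights, they are defined by comparing $\|u\|_\infty$ with $\|u\|_q$, and we pass to the limit $p\to+\infty$ in the spirit of \cite{JLM}.

The proof of Theorem \ref{thm:3} lets minimizers compete in the lobes of a dumbbell, a classical source of nonuniqueness \cite{Da}.
Its core is an expansion of the eigenvalue in a ball with a small hole (cf.\ \cite{Oz} for the Laplacian), from which $\Phi$ can be recovered.

\begin{remark}
Let $\Phi\in\Y$, and let $u$ be a first eigenfunction with $\|u\|_\Phi=1$.
Then $u(\cdot/\lambda_1)$ minimizes $\int\Phi(|\nabla v|)\,dx$ over $W_0^{1,\Phi}(\lambda_1\Omega)$ under the constraint $\int\Phi(|v|)\,dx=\lambda_1^N$.
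Hence Theorems \ref{thm:1} and \ref{thm:3} also give nonuniqueness of positive minimizers for the modular problem of \cite{GLMS,MT}, in a dilation of $\Omega$.
\end{remark}

\begin{remark}
We do not know whether $p$ has to be large in Theorem \ref{thm:1}, nor whether Theorem \ref{thm:3} holds in every fixed dimension $N\ge2$.
\end{remark}

The article is organized in the following way.
Section \ref{sec:cones} contains the constrained minimization and mountain pass arguments.
They are applied in Sections \ref{sec:const} and \ref{sec:var} to prove Theorems \ref{thm:1} and \ref{thm:2}.
In Section \ref{sec:level}, we study how the eigenvalue depends on the normalization of the Luxemburg norm, and Theorem \ref{thm:3} is proved in Section \ref{sec:rigid}.
Appendix \ref{app} compares the first eigenvalues for two different powers.

\section{Auxiliary results I. Minimization over cones}\label{sec:cones}

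In this section we fix $1<q<p$ and $k\ge2$, and we set
$$
X=W_0^{1,p}(\Omega),\qquad
\Sigma=\{\tau\in[0,1]^k:~\tau_1+\dots+\tau_k=1\}.
$$
Let $a_\tau$, $\tau\in\Sigma$, be smooth positive weights which depend continuously on $\tau$ in $C(\overline\Omega)$.
Denote by $R_\tau$ and $\lambda_1(\tau)$ the quotient and the first eigenvalue for $\Phi_\tau=t^q+a_\tau(x)t^p$.
If $K^{-1}a_\tau\le a_{\tau'}\le Ka_\tau$, then the two Luxemburg norms differ at most by the factor $K^{1/p}$. Therefore,
\begin{equation}\label{eq:unif}
\sup_{u\in X\setminus\{0\}}|\log R_{\tau'}(u)-\log R_\tau(u)|\to0
\quad\text{as}~\tau'\to\tau.
\end{equation}
In particular, $\lambda_1(\tau)$ is continuous.

Let $Y$ be $L^1(\Omega)$ or, if $p>N$, possibly $C(\overline\Omega)$. In either case $X$ is compactly embedded in $Y$.
Let $\U_1,\dots,\U_k$ be pairwise disjoint open subsets of $\Sigma\times Y$ such that, for each $t>0$, we have $(\tau,u)\in\U_i$ if and only if $(\tau,t|u|)\in\U_i$.
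Define the cones
$$
\cone_i(\tau)=\{u\in X\setminus\{0\}:~(\tau,u)\in\U_i\},\quad i=1,\dots,k,
$$
and let $\cone_0(\tau)$ be the complement of their union in $X\setminus\{0\}$.
We consider the constrained problems
$$
\mu_i(\tau)=\inf\{R_\tau(u):~u\in\cone_i(\tau)\},\quad i=0,\dots,k,
$$
under the following hypothesis.
\begin{enumerate}[label={(H)}]
\item\label{H} For every $\tau\in\Sigma$, each minimizer of $R_\tau$ belongs to $\cone_i(\tau)$ for some $i\ge1$ with $\tau_i>0$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Let $i\in\{0,\dots,k\}$, $\tau^n\to\tau$, $u_n\in\cone_i(\tau^n)$, and $R_{\tau^n}(u_n)\to\ell<+\infty$.
Then there exists $u\in\cone_i(\tau)\cup\cone_0(\tau)$ with $R_\tau(u)\le\ell$.
\end{lemma}
\begin{proof}
We may assume that $\|u_n\|_{\Phi_\tau}=1$. By \eqref{eq:unif}, $R_\tau(u_n)\to\ell$.
Thus, a subsequence converges to some $u$ weakly in $X$ and strongly in $L^p(\Omega)$ and $Y$.
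We get $\|u\|_{\Phi_\tau}=1$ and $R_\tau(u)\le\ell$.
If $u\in\cone_j(\tau)$ with $j\ge1$, then $u_n\in\cone_j(\tau^n)$ for large $n$ along the subsequence, since $\U_j$ is open. Hence $j=i$.
\end{proof}

\begin{proposition}\label{prop:tie}
Assume \ref{H}. Then there exists $\tau^*\in\Sigma$, with all $\tau_i^*>0$, such that each of the cones $\cone_1(\tau^*),\dots,\cone_k(\tau^*)$ contains a positive first eigenfunction.
Moreover, for every $\tau$ sufficiently close to $\tau^*$ and every $i\ge1$, we have
\begin{equation}\label{eq:gap}
\mu_i(\tau)<\mu_0(\tau),
\end{equation}
and $\mu_i(\tau)$ is attained by a positive eigenfunction.
\end{proposition}
\begin{proof}
Let $S_i$, $i\ge1$, be the set of those $\tau$ for which $\cone_i(\tau)$ contains a minimizer of $R_\tau$.
It is closed by Lemma \ref{lem:comp}, the continuity of $\lambda_1(\tau)$, and \ref{H}.
By \ref{H}, every $\tau\in\Sigma$ belongs to some $S_i$ with $\tau_i>0$.
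The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed sets with this property have a common point $\tau^*$.
Using \ref{H} again, we see that all $\tau_i^*>0$.
The minimizers can be taken positive by Remark \ref{rem:pos}.

Lemma \ref{lem:comp} with $i=0$ and \ref{H} give $\liminf_{\tau\to\tau^*}\mu_0(\tau)>\lambda_1(\tau^*)$.
On the other hand, a minimizer of $R_{\tau^*}$ in $\cone_i(\tau^*)$ stays in $\cone_i(\tau)$ for $\tau$ near $\tau^*$, and so $\limsup_{\tau\to\tau^*}\mu_i(\tau)\le\lambda_1(\tau^*)$.
This proves \eqref{eq:gap}.

For such $\tau$, apply Lemma \ref{lem:comp} to a minimizing sequence for $\mu_i(\tau)$.
The resulting function $u$ is not in $\cone_0(\tau)$, by \eqref{eq:gap}. Hence $u$ and $|u|$ attain $\mu_i(\tau)$.
Since $\cone_i(\tau)$ is open in $X$, $|u|$ is a local minimizer of $R_\tau$, and so it is a positive eigenfunction.
\end{proof}

\begin{proposition}\label{prop:MP}
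Assume \ref{H}, and let $\tau$ be as in the second part of Proposition \ref{prop:tie}.
Then there is a positive eigenfunction $u$ with $R_\tau(u)\ge\mu_0(\tau)>\lambda_1(\tau)$.
\end{proposition}
\begin{proof}
We omit $\tau$ from the notation. Let $u_\pm=\max\{\pm u,0\}$ and
$$
E(u)=\frac14\|\nabla u\|_\Phi^4-\frac12\|u_+\|_\Phi^2,\quad u\in X.
$$
This functional is coercive and of class $C^1$.
If $u\ge0$ and $u\ne0$, then
\begin{equation}\label{eq:fiber}
\min_{t>0}E(tu)=E(t(u)u)=-\frac{1}{4R(u)^{4}},
\quad\text{where}~t(u)=\frac{\|u\|_\Phi}{\|\nabla u\|_\Phi^2}.
\end{equation}

Let us check the Palais--Smale condition.
A Palais--Smale sequence $\{u_n\}$ is bounded, so we may assume that $u_n\to u$ weakly in $X$ and strongly in $L^p(\Omega)$.
The functional $F(v)=\frac14\|\nabla v\|_\Phi^4$ then satisfies $\langle F'(u_n),u_n-u\rangle\to0$.
Since $F$ is convex, we get $\|\nabla u_n\|_\Phi\to\|\nabla u\|_\Phi=:K$.
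If $K=0$, we are done. Otherwise,
$$
\intO\left(\Big|\frac{\nabla u_n}{K}\Big|^q+a\Big|\frac{\nabla u_n}{K}\Big|^p\right)dx\to1=
\intO\left(\Big|\frac{\nabla u}{K}\Big|^q+a\Big|\frac{\nabla u}{K}\Big|^p\right)dx.
$$
Both terms are weakly lower semicontinuous, and hence each of them converges.
The uniform convexity of the weighted space $L^p$ yields $u_n\to u$ in $X$.

Let $u_1,u_2$ be positive minimizers for $\mu_1,\mu_2$, and let $e_i=t(u_i)u_i$.
Define $c=\inf_\gamma\max_{s\in[0,1]}E(\gamma(s))$, the infimum being taken over continuous paths from $e_1$ to $e_2$.
The path $t(w_s)w_s$, where $w_s=(1-s)u_1+su_2$, shows that $c<0$.
If $E<0$ along a path $\gamma$, then $\gamma(s)_+\neq0$, and $\gamma(s)_+$ is continuous in $Y$.
It starts in $\cone_1$ and ends in $\cone_2$, so by connectedness $\gamma(s)_+\in\cone_0$ for some $s$.
Since $E(\gamma(s))\ge E(\gamma(s)_+)$, we deduce from \eqref{eq:fiber} and \eqref{eq:gap} that
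$$
\max\{E(e_1),E(e_2)\}<-\frac{1}{4\mu_0^4}\le c<0.
$$
By the mountain pass theorem \cite[Chapter 2]{Wi}, $E$ has a critical point $u$ at the level $c$, and $u\neq0$ as $c<0$.
Testing with $u_-$ gives $u\ge0$, and testing with $u$ gives $\|\nabla u\|_\Phi^4=\|u\|_\Phi^2$.
Thus, $E'(u)=0$ becomes $R'(u)=0$, and $c=-1/(4R(u)^4)$. Therefore, $R(u)\ge\mu_0$.
\end{proof}

\section{Constant weights. The proof of Theorem \ref{thm:1}}\label{sec:const}

Throughout this section, $\Omega$ and $q$ are fixed, and the weight is written as $a=T^{-p}$, so that $\Phi=t^q+(t/T)^p$.
For bounded $f$, put
$$
|f|_T=\max\left\{\|f\|_q,\frac{\|f\|_\infty}{T}\right\}.
$$
Let $\Phi_n$ correspond to $p_n\to+\infty$ and $T_n\to T>0$. Then
\begin{equation}\label{eq:normlim}
f_n\to f~\text{in}~L^\infty(\Omega)\quad\text{implies}\quad\|f_n\|_{\Phi_n}\to|f|_T.
\end{equation}
Indeed, if $\ell>|f|_T$, then $\intO\Phi_n(|f_n|/\ell)\,dx\to\|f/\ell\|_q^q<1$.
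If $\ell<|f|_T$, then either the $q$-term has a limit larger than $1$, or the $p_n$-term tends to $+\infty$.

This leads us to maximize $|u|_T$ over the set
$$
\K_T=\left\{u:\R^N\to\R:~u~\text{is $T$-Lipschitz},~u=0~\text{outside}~\Omega,~\|\nabla u\|_q\le1\right\}.
$$
The next lemma is the central point of the proof.
A maximizer of $\|u\|_q$ has a flat top, while a maximizer of $\|u\|_\infty$ has a steep one.

\begin{lemma}\label{lem:barrier}
Let $T>0$, and let $u\ge0$ maximize $|\cdot|_T$ over $\K_T$. Then $\|u\|_\infty\ne T\|u\|_q$.
\end{lemma}
\begin{proof}
Suppose that $M:=\|u\|_\infty=T\|u\|_q$. Then $M>0$, and $u$ maximizes both $\|\cdot\|_q$ and $\|\cdot\|_\infty$ over $\K_T$.
Since $\|u\|_q<|\Omega|^{1/q}M$, we have $\Theta:=T^q|\Omega|>1$.
For $s\in(0,M)$, define
$$
V(s)=|\{u>M-s\}|,\qquad e(s)=\int_{\{u>M-s\}}|\nabla u|^q\,dx\le1.
$$
Below, the constants $c,C>0$ do not depend on $s$.

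\emph{Step 1. The maximality of $\|u\|_q$ gives $e(s)\le CsV(s)$.}
Let $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$.
We have $u\le Td$ and $\|\nabla(Td)\|_q^q=\Theta>1$, whence $u\not\equiv Td$.
Moreover,
$$
\gamma:=\intO u^{q-1}(Td-u)\,dx>0.
$$
Indeed, otherwise $u=Td$ on $\{u>0\}$. This nonempty set would then be open and closed in $\Omega$, and so $u\equiv Td$.

Put $u_s=\min\{u,M-s\}$, $t=e(s)/\Theta\in[0,1)$, and $v=(1-t)u_s+tTd$.
The function $v$ is $T$-Lipschitz, and $\|\nabla v\|_q^q\le(1-t)(1-e(s))+t\Theta\le1$ by convexity. Thus, $v\in\K_T$, and
$$
0\ge\frac{\|v\|_q^q-\|u\|_q^q}{q}\ge\intO u^{q-1}(v-u)\,dx\ge t\gamma-M^{q-1}sV(s).
$$
This is the claimed estimate.

\emph{Step 2. The maximality of $\|u\|_\infty$ gives $V(s/2)\le Ce(s)$ for small $s$.}
Fix $L\ge2/T$ such that
$$
\eta(s):=2^q|B|L^{N-q}s^N<\frac sM\quad\text{for all small}~s.
$$
Any $L$ is suitable if $N\ge2$, and a large $L$ is suitable if $N=1$.

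We claim that, for such $s$, the set $\{u>M-s\}$ contains no closed ball of radius $Ls$.
If it contains $\overline{B(z,Ls)}$, replace $u$ in this ball by
$$
\max\left\{u(x),~M+s-\frac{2|x-z|}{L}\right\}.
$$
The new function $v$ is $T$-Lipschitz, vanishes outside $\Omega$, and satisfies $\|\nabla v\|_q^q\le1+\eta(s)$.
Hence $v/(1+\eta(s))\in\K_T$. Its value at $z$ is $(M+s)/(1+\eta(s))>M$, which is impossible.

Now let $w=(u-M+s)_+$ and $L'=L+1/(8T)$, and take any $z\in\{u>M-s/2\}$.
Then $w(z)>s/2$, while $w$ vanishes at some point of $\overline{B(z,Ls)}$.
Since $w$ is $T$-Lipschitz, $B(z,L's)$ contains two balls of radius $s/(8T)$ in which $w\ge3s/8$ and $w\le s/8$, respectively.
The Poincar\'e--Wirtinger inequality yields
$$
\int_{B(z,L's)}|\nabla w|^q\,dx\ge cs^N.
$$
Choose a maximal disjoint family of such balls $B(z,L's)$.
It has at most $e(s)/(cs^N)$ elements, and the doubled balls cover $\{u>M-s/2\}$.
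Hence $V(s/2)\le Ce(s)$.

\emph{Step 3.}
By Steps 1 and 2, there is $s_0>0$ such that $V(s/2)\le2^{-N-1}V(s)$ for $s\le s_0$.
Thus, $V(2^{-j}s_0)\le2^{-j(N+1)}|\Omega|$ for all $j$.
But $V(s)\ge|B|(s/T)^N$, since $u$ is $T$-Lipschitz, and we get a contradiction for large $j$.
\end{proof}

\begin{lemma}\label{lem:largeT}
If $T$ is sufficiently large, then every maximizer $u\ge0$ of $|\cdot|_T$ over $\K_T$ satisfies $\|u\|_\infty<T\|u\|_q$.
\end{lemma}
\begin{proof}
Let $M=\|u\|_\infty$. We have $u\ge M/2$ in a ball of radius $M/(2T)$, and $\|u\|_q\le\operatorname{diam}\Omega$ by the Poincar\'e inequality.
Hence $M^{q+N}\le CT^N$ with $C$ independent of $T$, and so $M/T\to0$ as $T\to+\infty$.
On the other hand, $|u|_T\ge\|v_0\|_q>0$ for a fixed nonzero $v_0\in\K_1$ and all $T\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $T_1>0$ with $T_1^q|\Omega|<1$, and fix $T_2>T_1$ as in Lemma \ref{lem:largeT}.
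We apply Section \ref{sec:cones} with $p>\max\{q,N\}$, $k=2$, $Y=C(\overline\Omega)$, $T(\tau)=\tau_1T_1+\tau_2T_2$, $a_\tau=T(\tau)^{-p}$, and
$$
\U_1=\{(\tau,u):~\|u\|_\infty>T(\tau)\|u\|_q\},\qquad
\U_2=\{(\tau,u):~\|u\|_\infty<T(\tau)\|u\|_q\}.
$$
Let us show that \ref{H} holds for all large $p$.
If $\tau_2=0$, then every nonzero function belongs to $\cone_1(\tau)$, by the choice of $T_1$.
Thus, if \ref{H} fails along a sequence $p_n\to+\infty$, there are $T^n\in[T_1,T_2]$ and nonnegative first eigenfunctions $u_n$ for $\Phi_n=t^q+(t/T^n)^{p_n}$ such that
\begin{equation}\label{eq:fail}
\text{either}\quad\|u_n\|_\infty=T^n\|u_n\|_q,
\quad\text{or}\quad T^n=T_2~\text{and}~\|u_n\|_\infty>T_2\|u_n\|_q.
\end{equation}
We may assume that $T^n\to T$, that the same alternative holds for all $n$, and that $\|\nabla u_n\|_{\Phi_n}=1$.

Then $\|\nabla u_n\|_q\le1$ and $\|\nabla u_n\|_{p_n}\le T^n$.
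By the H\"older and Morrey inequalities, a subsequence converges uniformly to a function $u\ge0$ which vanishes outside $\Omega$.
It satisfies $\|\nabla u\|_q\le1$ and $\|\nabla u\|_{L^r(\R^N)}\le|\Omega|^{1/r}T$ for every $r>N$. Hence $u\in\K_T$.
Any nonzero $v\in\K_T$ belongs to $W_0^{1,p_n}(\Omega)$ and satisfies $|\nabla v|_T\le1$. Therefore, \eqref{eq:normlim} gives
$$
|u|_T=\lim_{n\to+\infty}\|u_n\|_{\Phi_n}\ge\lim_{n\to+\infty}\frac{\|v\|_{\Phi_n}}{\|\nabla v\|_{\Phi_n}}\ge|v|_T.
$$
That is, $u$ maximizes $|\cdot|_T$ over $\K_T$.
Passing to the limit in \eqref{eq:fail}, we contradict Lemma \ref{lem:barrier} or Lemma \ref{lem:largeT}.

Thus, \ref{H} holds for large $p$.
Functions from different cones are not proportional, and so the theorem follows from Propositions \ref{prop:tie} and \ref{prop:MP} with $a_*=T(\tau^*)^{-p}$.
\end{proof}

\section{Variable weights. The proof of Theorem \ref{thm:2}}\label{sec:var}

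Choose $r>0$ and points $x_1,\dots,x_k$ such that the balls $B(x_i,3r)$ are pairwise disjoint and contained in $\Omega$. Set
$$
D_i=B(x_i,r),\qquad Z_i=\{x:~r\le|x-x_i|\le2r\}.
$$
Fix a smooth function $\sigma:\R^N\to[0,1]$ which vanishes exactly on $\bigcup_iZ_i$ and for which $W:=\int_{D_i}\sigma\,dx$ does not depend on $i$.
For $\tau\in\Sigma$, let $\sigma_\tau=(1+\tau_i)\sigma$ in $D_i$, and $\sigma_\tau=\sigma$ outside $\bigcup_iD_i$.
This function is smooth, since $\sigma=0$ on the annuli $Z_i$.
We apply Section \ref{sec:cones} with $Y=L^1(\Omega)$,
$$
a_\tau=1+M\sigma_\tau,\qquad
\U_j=\bigg\{(\tau,u):~\int_{D_j}|u|\,dx>\sum_{i\ne j}\int_{D_i}|u|\,dx\bigg\},
$$
where $M>0$ is a parameter.

\begin{lemma}\label{lem:cells}
If $M$ is sufficiently large, then \ref{H} holds.
\end{lemma}
\begin{proof}
For $c\ge0$, let
$$
F(c)=\min\left\{\int_{B_{2r}}\left(|\nabla w|^q+|\nabla w|^p\right)dx:~w\in W_0^{1,p}(B_{2r}),~w=c~\text{in}~B_r\right\}.
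$$
Multiplying the minimizers by constants, we get
\begin{equation}\label{eq:F}
\theta^pF(c)<F(\theta c)\le\theta^qF(c)\quad\text{for}~c>0,~\theta\in(0,1).
\end{equation}
Hence $F$ is an increasing homeomorphism of $[0,+\infty)$. Let $F(c_*)=1$, and let $w_*$ be a minimizer for $F(c_*)$.

Suppose that \ref{H} is violated along a sequence $M_n\to+\infty$, by parameters $\tau^n\to\tau$ and first eigenfunctions $u_n\ge0$.
Denote the corresponding integrands by $\Phi_n$, and normalize $u_n$ by
\begin{equation}\label{eq:cellnorm}
\intO\left(|\nabla u_n|^q+(1+M_n\sigma_{\tau^n})|\nabla u_n|^p\right)dx=1.
\end{equation}
Up to a subsequence, $u_n\to u$ weakly in $W_0^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$, and $\int_{\R^N}\sigma|\nabla u|^p\,dx=0$.
Therefore, $u$ equals a constant $c_i\ge0$ in $D_i$.
It is also constant in $\R^N\setminus\bigcup_i\overline{B(x_i,2r)}$, which is connected as $N\ge2$, and so it vanishes there.
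By \eqref{eq:cellnorm} and lower semicontinuity, $\sum_iF(c_i)\le1$. In view of \eqref{eq:F}, this gives $c_i\le c_*$ and
\begin{equation}\label{eq:sum}
\sum_i\Big(\frac{c_i}{c_*}\Big)^p\le\sum_iF(c_i)\le1,
\end{equation}
where the first inequality is strict if $0<c_i<c_*$ for some $i$.

For any sequence $v_n\to v$ in $L^p(\Omega)$ and any $\ell>0$, we have
$$
\intO\Phi_n\bigg(x,\frac{|v_n|}{\ell M_n^{1/p}}\bigg)dx\to\ell^{-p}\intO\sigma_\tau|v|^p\,dx,
\quad\text{whence}\quad
\frac{\|v_n\|_{\Phi_n}^p}{M_n}\to\intO\sigma_\tau|v|^p\,dx.
$$
The function $w_*(\cdot-x_j)$ has its gradient supported in $Z_j$, where the weight equals $1$. Thus, the $\Phi_n$-norm of this gradient is $1$, as is that of $\nabla u_n$.
The minimality of $u_n$ gives $\|u_n\|_{\Phi_n}\ge\|w_*(\cdot-x_j)\|_{\Phi_n}$ for every $j$, and in the limit
$$
W\sum_i(1+\tau_i)c_i^p\ge W\big(1+\max_j\tau_j\big)c_*^p.
$$
Comparing this with \eqref{eq:sum}, we find an index $j$ such that $c_j=c_*$, $c_i=0$ for $i\ne j$, and $\tau_j=\max_i\tau_i\ge1/k$.
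Hence $u_n\in\cone_j(\tau^n)$ and $\tau_j^n>0$ for large $n$, contrary to the choice of $u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $M$ as in Lemma \ref{lem:cells}, and take $a=a_{\tau^*}$.
Proposition \ref{prop:tie} gives positive first eigenfunctions $u_j\in\cone_j(\tau^*)$, $j=1,\dots,k$.
The matrix $\big(\int_{D_i}u_j\,dx\big)_{i,j}$ is strictly diagonally dominant by columns, and hence invertible. Thus, $u_1,\dots,u_k$ are linearly independent.
The remaining eigenfunction is given by Proposition \ref{prop:MP}.
\end{proof}

\section{Auxiliary results II. Dependence on the level}\label{sec:level}

From now on, $\Phi\in\Y$ and $N>p_+$. The definition of $\Y$ implies that
\begin{equation}\label{eq:growth}
p_-\Phi(t)\le t\phi(t)\le p_+\Phi(t),\qquad
\theta^{p_-}\Phi(t)\le\Phi(\theta t)\le\theta^{p_+}\Phi(t)\quad\text{for}~\theta\ge1,
\end{equation}
and that $\phi$ and $\phi^{-1}$ are locally Lipschitz on $(0,+\infty)$.
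We denote by $\Phi^*$ the Legendre transform of $\Phi$.
We write $\Phi_n\to\Psi$ if the derivatives $\phi_n$ converge to $\psi=\Psi'$ locally uniformly on $[0,+\infty)$.
For $t>0$, set $\Phi^t(s)=\Phi(ts)/\Phi(t)$.
By the Arzel\`a--Ascoli theorem, every sequence $\{\Phi^{t_n}\}$ has a subsequence converging to an element of $\Y$.

For a bounded open set $\Omega$ and a \emph{level} $m>0$, let $\Lambda_\Phi(\Omega,m)$ be the first eigenvalue for the integrand $\Phi/m$.
An \emph{$m$-minimizer} is a corresponding first eigenfunction $u\ge0$ normalized by
$$
\intO\Phi(u)\,dx=m,\quad\text{so that}\quad
\intO\Phi\left(\frac{|\nabla u|}{\Lambda_\Phi(\Omega,m)}\right)dx=m.
$$
The substitutions $u\mapsto tu$ and $u\mapsto u(\cdot/s)$ map minimizers to minimizers, and they give
\begin{equation}\label{eq:scale}
\Lambda_{\Phi^t}(\Omega,m)=\Lambda_\Phi(\Omega,m\Phi(t)),\qquad
\Lambda_\Phi(s\Omega,s^Nm)=s^{-1}\Lambda_\Phi(\Omega,m).
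\end{equation}
Finally, let $A_\eps=B\setminus\overline{B_\eps}$ for $\eps\in(0,1)$, and $A_0=B$.

\begin{lemma}\label{lem:stab}
Let $\Phi_n\to\Psi$ in $\Y$ and $m_n\to m>0$. Let $\Omega$ be a bounded open set with Lipschitz boundary. Assume one of the following:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Omega_n\supset\Omega$ are uniformly bounded open sets, and $|\Omega_n\setminus\Omega|\to0$;
\item $\Omega=B$ and $\Omega_n=A_{\eps_n}$, where $\eps_n\to0$.
\end{enumerate}
Then $\Lambda_{\Phi_n}(\Omega_n,m_n)\to\Lambda_\Psi(\Omega,m)$.
If $u_n$ are $m_n$-minimizers for $\Phi_n$ in $\Omega_n$, then a subsequence converges a.e.\ and weakly in $W^{1,p_-}(\R^N)$ to an $m$-minimizer $u$ for $\Psi$ in $\Omega$, and
$\int\phi_n(u_n)u_n\,dx\to\int\psi(u)u\,dx$ along this subsequence.
\end{lemma}
\begin{proof}
Write $\Lambda_n=\Lambda_{\Phi_n}(\Omega_n,m_n)$ and $\Lambda=\Lambda_\Psi(\Omega,m)$.
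Every $\zeta\in C_c^\infty(\Omega)$ is a limit in $W^{1,p_+}(\R^N)$ of functions from $C_c^\infty(\Omega_n)$. In the case (ii), this follows by cutting off near the origin, since $N>p_+$.
As $\Phi_n(t)\le C(1+t^{p_+})$, the corresponding quotients converge, and hence $\limsup_n\Lambda_n\le\Lambda$.

It follows that $\int\Phi_n(|\nabla u_n|)\,dx$ is bounded, and so $\{u_n\}$ is bounded in $W^{1,p_-}(\R^N)$.
The inequality
$$
\phi_n(s)t\le\phi_n(s)s+\phi_n(t)t\le p_+\big(\Phi_n(s)+\Phi_n(t)\big)
$$
shows that $\{\Phi_n(u_n)\}$ is bounded in $W^{1,1}(\R^N)$.
Passing to a subsequence, we get $\Lambda_n\to\Lambda'$, $u_n\to u$ a.e.\ and weakly in $W^{1,p_-}(\R^N)$, and $\Phi_n(u_n)\to\Psi(u)$ in $L^1(\R^N)$.
Thus, $u=0$ a.e.\ outside $\Omega$, and $\int\Psi(u)\,dx=m$.
The convergence of $\int\phi_n(u_n)u_n\,dx$ follows from \eqref{eq:growth} and Vitali's theorem.

Let $\ell>\Lambda'$. For every bounded vector field $\xi$ with compact support and all large $n$, Young's inequality gives
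$$
\int\left(\frac{\xi\cdot\nabla u_n}{\ell}-\Phi_n^*(|\xi|)\right)dx\le m_n.
$$
Letting $n\to+\infty$ and taking the supremum over $\xi$, we obtain $\int\Psi(|\nabla u|/\ell)\,dx\le m$.
Since $\partial\Omega$ is Lipschitz, a partition of unity, inward translations, and mollification show that $u\in W_0^{1,\Psi}(\Omega)$.
Hence the quotient of $u$ is at most $\Lambda'\le\Lambda$. Therefore, $\Lambda'=\Lambda$, and $u$ is an $m$-minimizer.
The argument applies to any subsequence, so the whole sequence $\{\Lambda_n\}$ converges.
\end{proof}

For radial $u_n$, the convergence in Lemma \ref{lem:stab} is locally uniform away from the origin.

We call $\Phi$ \emph{flat} if, for each $\eps\in[0,1)$, the number $\lambda(\eps)=\Lambda_\Phi(A_\eps,m)$ does not depend on $m$, and a radial $m$-minimizer in $A_\eps$ exists for every $m$.
Our aim is to show that only powers are flat. Put
$$
J_\ell(u)=\int_B\left(\Phi\Big(\frac{|\nabla u|}{\ell}\Big)-\Phi(|u|)\right)dx.
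$$
Let $\Phi$ be flat. Taking $m=\int\Phi(|u|)\,dx$, we see that
\begin{equation}\label{eq:J}
J_{\lambda(\eps)}(u)\ge0\quad\text{for all}~u\in W_0^{1,\Phi}(A_\eps).
\end{equation}
A nonzero $u\ge0$ gives equality if and only if it is an $m$-minimizer for some $m$.

\begin{lemma}\label{lem:ball}
Let $\Phi$ be flat, and let $\lambda=\lambda(0)$.
For every $m>0$, the radial $m$-minimizer $U_m$ in $B$ is unique, decreasing, and satisfies
\begin{equation}\label{eq:top}
U_m(r)\le U_m(0)\le e^{2\lambda r}U_m(r)\quad\text{for}~0<r\le\frac1{4\lambda}.
\end{equation}
Moreover, $m\mapsto U_m(0)$ maps $(0,+\infty)$ onto itself.
\end{lemma}
\begin{proof}
Let $u$ be a radial $m$-minimizer. By \eqref{eq:J}, it is a critical point of $J_\lambda$.
Extending $\phi$ as an odd function and testing with radial functions, we get
\begin{equation}\label{eq:ode}
r^{N-1}\phi\Big(-\frac{u'(r)}{\lambda}\Big)=\lambda\int_0^r\phi(u(s))s^{N-1}\,ds.
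\end{equation}
Hence $u\in C^1(0,1]$, and $u'<0<u$ in $(0,1)$.

Let $u,v$ be radial minimizers, possibly at different levels, with $u(\rho)=v(\rho)$ for some $\rho\in(0,1)$.
Since
$$
J_\lambda(\max\{u,v\})+J_\lambda(\min\{u,v\})=J_\lambda(u)+J_\lambda(v)=0,
$$
the function $\max\{u,v\}$ is also a radial minimizer at some level. Thus, it is $C^1$, which forces $u'(\rho)=v'(\rho)$.
The equation \eqref{eq:ode} is a first order system for $(u,\phi(-u'/\lambda))$, and it is locally Lipschitz while both components are positive. Hence $u=v$.
Since two radial minimizers at the same level must meet, $U_m$ is unique.

To prove \eqref{eq:top}, we use the inequality
$$
\int_{B_r}\Phi\Big(\frac{|w|}{2r}\Big)dx\le\int_{B_r}\Phi(|\nabla w|)\,dx,\quad w\in W_0^{1,\Phi}(B_r),
$$
which follows from Jensen's inequality on parallel lines. In particular, $\lambda\ge1/2$.
Let $u=U_m$ and $r\le1/(4\lambda)$.
From $J_\lambda(\min\{u,u(r)\})\ge0=J_\lambda(u)$ we get
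$$
\int_{B_r}\Phi\big(2(u-u(r))\big)\,dx\le\int_{B_r}\Phi\Big(\frac{|\nabla u|}{\lambda}\Big)dx\le\int_{B_r}\Phi(u)\,dx.
$$
Since $2\Phi(u)\le\Phi(2u(r))+\Phi(2(u-u(r)))$, the mean value of $\Phi(u)$ over $B_r$ is at most $\Phi(2u(r))$.
Moreover, $\phi(u)\le p_+\Phi(u)/u(r)$ in $B_r$. Thus, \eqref{eq:ode} yields
$$
\phi\Big(\frac{|u'(r)|}{\lambda}\Big)\le\frac{\lambda r}{N}\,\frac{p_+\Phi(2u(r))}{u(r)}\le\frac{2p_+\lambda r}{N}\,\phi(2u(r))\le\phi(2u(r)).
$$
That is, $|u'|\le2\lambda u$, and \eqref{eq:top} follows.

By uniqueness, Lemma \ref{lem:stab}, and \eqref{eq:top}, the value $U_m(0)$ is continuous in $m$.
It takes all positive values, because
$|B_{1/(4\lambda)}|\,\Phi(e^{-1/2}U_m(0))\le m\le|B|\,\Phi(U_m(0))$.
\end{proof}

For $t\ge0$, define the capacity
$$
\capa(t)=\inf\left\{\int_{\R^N}\Phi(|\nabla z|)\,dx:~z\in W^{1,\Phi}(\R^N)~\text{is radial with compact support},~z=t~\text{in}~B\right\}.
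$$

\begin{lemma}\label{lem:cap}
The function $\capa$ is positive and continuous on $(0,+\infty)$. If it is a power, then so is $\Phi$.
\end{lemma}
\begin{proof}
The second pair of inequalities in \eqref{eq:growth} is inherited by $\capa$. Thus, $\capa$ is continuous, and it is positive unless it vanishes identically.
In the infimum we may take $z$ nonincreasing. Then $f=-z'$ is an arbitrary nonnegative function on $(1,+\infty)$ with bounded support, finite energy, and integral $t$.
Maximizing pointwise in $f$, we obtain for $\sigma>0$ and $N'=N/(N-1)$ that
$$
\sup_{t\ge0}\left(\sigma t-\frac{\capa(t)}{N|B|}\right)
=\int_1^{+\infty}\Phi^*(\sigma r^{1-N})\,r^{N-1}\,dr
=\frac{\sigma^{N'}}{N-1}\int_0^\sigma\frac{\Phi^*(s)}{s^{N'+1}}\,ds.
$$
The last integral is finite, since $\Phi^*(s)\le Cs^{p_+/(p_+-1)}$ for small $s$ and $N>p_+$. Hence $\capa\not\equiv0$.
If $\capa(t)=ct^\kappa$, then $\kappa\ge p_->1$, and the left-hand side is a power of $\sigma$.
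Dividing by $\sigma^{N'}$ and differentiating, we see that $\Phi^*$ is a power. Hence so is $\Phi$.
\end{proof}

\begin{proposition}\label{prop:flat}
If $\Phi\in\Y$ is flat, then $\Phi$ is a power.
\end{proposition}
\begin{proof}
Let $\lambda=\lambda(0)$. Choose $t_n\to0$ such that $\Phi^{t_n}\to\Psi$.
By \eqref{eq:scale} and Lemma \ref{lem:stab}, the functions $\Phi^{t_n}$ and $\Psi$ are flat, with the same numbers $\lambda(\eps)$.
Fix $m,s>0$. Let $U$ be the radial $m$-minimizer for $\Psi$ in $B$, and set
$$
h=U(0),\qquad I=\int_B\psi(U)U\,dx,\qquad\eps_n=st_n,\qquad\delta_n=\frac{\lambda(\eps_n)}{\lambda}-1\ge0.
$$
We will prove that
\begin{equation}\label{eq:hole}
\lim_{n\to+\infty}\frac{\delta_n\Phi(t_n)}{\eps_n^N}=\frac1I\capa\Big(\frac{h}{\lambda s}\Big).
\end{equation}

\emph{Step 1. Preliminary expansions.}
Let $u_n$ and $v_n$ be radial $m\Phi(t_n)$-minimizers for $\Phi$ in $B$ and in $A_{\eps_n}$, respectively.
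Then $u_n/t_n$ and $v_n/t_n$ are $m$-minimizers for $\Phi^{t_n}$.
By Lemmas \ref{lem:stab} and \ref{lem:ball}, $\delta_n\to0$, and both sequences converge to $U$ locally uniformly away from the origin.
By \eqref{eq:top}, also $u_n(0)/t_n\to h$.
Furthermore, both $\int\phi(u_n)u_n\,dx$ and $\int\phi(v_n)v_n\,dx$ are equal to $(I+o(1))\Phi(t_n)$.

The function $t\mapsto J_\lambda(tu_n)$ has a minimum at $t=1$. Hence
$$
\int_B\phi\Big(\frac{|\nabla u_n|}{\lambda}\Big)\frac{|\nabla u_n|}{\lambda}\,dx=\int_B\phi(u_n)u_n\,dx,
$$
and the same is true for $v_n$, with $\lambda(\eps_n)$ in place of $\lambda$.
In the class $\Y$, we have $\Phi((1+\delta)t)-\Phi(t)=(1+O(\delta))\,\delta\,t\phi(t)$ as $\delta\to0$, uniformly in $t$.
Since $J_\lambda(u_n)=J_{\lambda(\eps_n)}(v_n)=0$, we arrive at
\begin{equation}\label{eq:exp}
J_\lambda(v_n)=(I+o(1))\,\delta_n\Phi(t_n),\qquad
J_{\lambda(\eps_n)}(u_n)=-(I+o(1))\,\delta_n\Phi(t_n).
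\end{equation}

\emph{Step 2. Filling the hole.}
Let $0<b<h$, and fix $\rho\in(0,1)$ with $U(\rho)>b$. Then $v_n(\rho)>bt_n$ for large $n$.
Let $\widetilde v_n=\max\{v_n,bt_n\}$ in $B_\rho$, and $\widetilde v_n=v_n$ elsewhere.
The function
$$
z(y)=\frac{(\widetilde v_n-v_n)(\eps_ny)}{\lambda\eps_n}
$$
is admissible for $\capa(b/(\lambda s))$.
Since $\widetilde v_n\ge v_n$, the inequality \eqref{eq:J} in $B$ gives
$$
0\le J_\lambda(\widetilde v_n)\le J_\lambda(v_n)-\eps_n^N\int_{\R^N}\Phi(|\nabla z|)\,dy
\le J_\lambda(v_n)-\eps_n^N\capa\Big(\frac{b}{\lambda s}\Big).
$$
Using \eqref{eq:exp} and letting $b\to h$, we get the lower bound in \eqref{eq:hole}.

\emph{Step 3. Making the hole.}
Let $b>h$. Let $z$ be admissible for $\capa(b/(\lambda s))$, with $0\le z\le b/(\lambda s)$ and with support in some ball $B_K$. Put
$$
w_n(x)=\min\left\{u_n(x),~bt_n-\lambda\eps_nz(x/\eps_n)\right\}.
$$
For large $n$ we have $u_n<bt_n$, and so $w_n=u_n$ outside $B_{K\eps_n}$. Also, $w_n\ge0$, and $w_n=0$ in $B_{\eps_n}$.
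Since $\lambda(\eps_n)\ge\lambda$, the inequality \eqref{eq:J} in $A_{\eps_n}$ gives
$$
0\le J_{\lambda(\eps_n)}(w_n)\le J_{\lambda(\eps_n)}(u_n)+\eps_n^N\int_{\R^N}\Phi(|\nabla z|)\,dy+\eps_n^N|B_K|\,\Phi(bt_n).
$$
We use \eqref{eq:exp} and $\Phi(bt_n)\to0$, take the infimum over $z$, and let $b\to h$. This gives the upper bound in \eqref{eq:hole}.

\emph{Step 4. Conclusion.}
The left-hand side of \eqref{eq:hole} does not depend on $m$, while $I$ and $h$ do not depend on $s$.
By Lemma \ref{lem:ball}, $h$ takes all positive values as $m$ varies.
Therefore, for any $h,h'>0$, the ratio $\capa(h\theta)/\capa(h'\theta)$ does not depend on $\theta>0$.
Thus, $\capa/\capa(1)$ is continuous and multiplicative, that is, a power. It remains to apply Lemma \ref{lem:cap}.
\end{proof}

\section{Rigidity. The proof of Theorem \ref{thm:3}}\label{sec:rigid}

Given $\Phi\in\Y$ and $N>p_+$, consider the following property.
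\begin{enumerate}[label={(S)}]
\item\label{S} For every compact group $G\subset O(N)$, every smooth bounded $G$-invariant domain in $\R^N$ has a $G$-invariant first eigenfunction.
\end{enumerate}
By \eqref{eq:scale}, \ref{S} provides $G$-invariant $m$-minimizers for all $m>0$.

\begin{lemma}\label{lem:mono}
Assume \ref{S}. Then $m\mapsto\Lambda_\Phi(\Omega,m)$ is nondecreasing for every bounded Lipschitz domain $\Omega\subset\R^N$.
\end{lemma}
\begin{proof}
Let $1\le j<k$, and let $G$ be generated by the rotation through the angle $2\pi/k$ in the plane $(x_1,x_2)$.
Translate $\Omega$ so far that the sets $g\overline\Omega$, $g\in G$, are pairwise disjoint, and put $\Omega'=\bigcup_{g\in G}g\Omega$.
Let $K$ be the union of $\overline{\Omega'}$ and the circle traced by one point of $\Omega$ under all rotations of this plane.
The set $K$ is compact, connected, and $G$-invariant, and $|K\setminus\Omega'|=0$.

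Take a smooth $G$-invariant function $f\ge0$ which vanishes exactly on $K$ and tends to $+\infty$ at infinity.
Let $s_n\searrow0$ be regular values of $f$, and let $\Omega_n$ be the component of $\{f<s_n\}$ containing $K$.
Then $\Omega_n$ is a smooth bounded $G$-invariant domain, and $|\Omega_n\setminus\Omega'|\to0$.

By \ref{S} and Lemma \ref{lem:stab}, there is a $G$-invariant $km$-minimizer in $\Omega'$.
Its restriction to $\Omega$ carries the $k$th part of both normalizing integrals, and hence $\Lambda_\Phi(\Omega,m)\le\Lambda_\Phi(\Omega',km)$.
On the other hand, placing copies of a $(km/j)$-minimizer for $\Omega$ in $j$ components of $\Omega'$, we get $\Lambda_\Phi(\Omega',km)\le\Lambda_\Phi(\Omega,km/j)$.
Thus, $\Lambda_\Phi(\Omega,m)\le\Lambda_\Phi(\Omega,\theta m)$ for all rational $\theta>1$.
The continuity in $m$, given by Lemma \ref{lem:stab}, finishes the proof.
\end{proof}

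\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose that \ref{S} holds for infinitely many dimensions $N>p_+$. We show that $\Phi$ is a power.
Choose $t_n\to0$ and $t_n'\to+\infty$ such that $\Phi^{t_n}\to\Psi_0$ and $\Phi^{t_n'}\to\Psi_\infty$. These limits do not depend on $N$.

Take any $N>p_+$ for which \ref{S} holds, and any bounded Lipschitz domain $\Omega\subset\R^N$.
By \eqref{eq:scale} and Lemmas \ref{lem:stab} and \ref{lem:mono}, for every $m>0$ we have
$$
\Lambda_{\Psi_0}(\Omega,m)=\inf_{m'>0}\Lambda_\Phi(\Omega,m'),\qquad
\Lambda_{\Psi_\infty}(\Omega,m)=\sup_{m'>0}\Lambda_\Phi(\Omega,m').
$$
In particular, these values do not depend on $m$.
By \ref{S} with $G=O(N)$, $\Phi$ has radial minimizers in each $A_\eps$ at all levels. By Lemma \ref{lem:stab}, so do $\Psi_0$ and $\Psi_\infty$.
Hence $\Psi_0$ and $\Psi_\infty$ are flat, and Proposition \ref{prop:flat} gives $\Psi_0=t^{r_0}$ and $\Psi_\infty=t^{r_\infty}$ for some $r_0,r_\infty\in[p_-,p_+]$.
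With the notation $\Lambda_r(\Omega)=\inf\|\nabla u\|_r/\|u\|_r$ of Appendix \ref{app}, we obtain
\begin{equation}\label{eq:squeeze}
\Lambda_{r_0}(\Omega)\le\Lambda_\Phi(\Omega,m)\le\Lambda_{r_\infty}(\Omega)
\end{equation}
for all $m>0$ and all bounded Lipschitz domains $\Omega\subset\R^N$.
Since $N$ can be taken arbitrarily large, Lemma \ref{lem:powers} excludes both $r_0>r_\infty$ and $r_0<r_\infty$.
Thus, $r_0=r_\infty$, and \eqref{eq:squeeze} shows that $\Phi$ itself is flat.
By Proposition \ref{prop:flat}, $\Phi$ is a power.

Now let $\Phi$ be not a power. We have shown that \ref{S} fails for every sufficiently large $N$.
That is, there are a compact group $G$ and a smooth bounded $G$-invariant domain in which no first eigenfunction is $G$-invariant.
If $u$ is a positive first eigenfunction, then $u\circ g\ne u$ for some $g\in G$.
These two first eigenfunctions are positive and have equal norms, so they are linearly independent, and \ref{A} fails.

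The infimum of $R$ over $G$-invariant functions is attained by some $v\ge0$, and $R(v)>\lambda_1$.
Averaging over $G$ shows that $\langle R'(v),\zeta\rangle=\langle R'(v),\int_G\zeta\circ g\,dg\rangle=0$ for every test function $\zeta$. This is the principle of symmetric criticality \cite{Pa}.
Thus, $v$ is a positive eigenfunction, and \ref{B} fails.
The last assertion of the theorem now follows from Theorem \ref{thm:power}.
\end{proof}

\appendix
\section{First eigenvalues for two different powers}\label{app}

Let $\Lambda_r(\Omega)=\inf\{\|\nabla u\|_r/\|u\|_r:~u\in W_0^{1,r}(\Omega)\setminus\{0\}\}$.
The following estimates are elementary, and we include the proofs for completeness.

\begin{lemma}\label{lem:powers}
Let $1<r_1<r_2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $N>r_2$, then $\Lambda_{r_1}(\Omega)<\Lambda_{r_2}(\Omega)$ for some bounded Lipschitz domain $\Omega\subset\R^N$.
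\item If $N$ is sufficiently large, then $\Lambda_{r_1}(B)>\Lambda_{r_2}(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Split $(0,L)^N$, $L\in\mathbb N$, into unit cubes. Let $\Omega$ be obtained by removing the closed ball of radius $\eps<1/4$ at the centre of each cube.
Let $r=r_2$ and $r^*=Nr/(N-r)$. If $u$ vanishes on the hole of a cube $Q$ and has the mean value $\bar u$ over $Q$, then the Sobolev--Poincar\'e inequality gives
$$
|\bar u|\,|B_\eps|^{1/r^*}\le\|u-\bar u\|_{L^{r^*}(Q)}\le C\|\nabla u\|_{L^r(Q)}.
$$
Hence $\|u\|_{L^r(Q)}\le C\eps^{1-N/r}\|\nabla u\|_{L^r(Q)}$, and summing over the cubes we get $\Lambda_{r_2}(\Omega)\ge c\,\eps^{N/r_2-1}$.

Now take a fixed nonzero $\zeta\in C_c^\infty((0,1)^N)$, and cut off $\zeta(x/L)$ in the balls of radius $2\eps$ around the centres.
This gives $\Lambda_{r_1}(\Omega)\le C(\eps^{N/r_1-1}+L^{-1})$ for small $\eps$ and large $L$.
The constants do not depend on $\eps$ and $L$. It remains to choose $\eps$ small, and then $L$ large.

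(ii) It suffices to show that $\Lambda_r(B)/N\to1/r$ as $N\to+\infty$.
The divergence theorem gives
$$
N\int_B|u|^r\,dx=-r\int_B|u|^{r-2}u\,x\cdot\nabla u\,dx\le r\|u\|_r^{r-1}\|\nabla u\|_r,
$$
and so $\Lambda_r(B)\ge N/r$.
For $\theta\in(0,1)$ and large $N$, the function $|x|^{-\theta N/r}-1$ belongs to $W_0^{1,r}(B)$. In the variable $s=|x|^N$, it gives
$$
\limsup_{N\to+\infty}\frac{\Lambda_r(B)}{N}\le\frac\theta r\,\frac{\|s^{-\theta/r}\|_{L^r(0,1)}}{\|s^{-\theta/r}-1\|_{L^r(0,1)}}.
$$
The right-hand side tends to $1/r$ as $\theta\to1$.
\end{proof}

\end{document}
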